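\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\Hm}{\mathcal H}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[$\Omega$-Yang-Mills compactness in radial gauge]{Compactness for $\Omega$-Yang-Mills connections in radial gauge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 53C07, 58E15}
\keywords{Yang-Mills connections, Uhlenbeck compactness, radial gauge, bubbling}

\begin{abstract}
We give a short proof of the compactness theorem of Chen and Wentworth for $\Omega$-Yang-Mills connections with $L^2$ bounded curvature, which includes the theorem of Uhlenbeck and Nakajima for Yang-Mills connections. In radial gauge a connection is as regular as its curvature, while the curvature solves a first order elliptic system in which the connection is not differentiated. The resulting bootstrap gives the convergence away from the bubbling set, the bubbles, and the energy threshold. No Coulomb gauge, Bochner formula or Moser iteration is used, and the only elliptic estimate quoted is the interior $L^p$ estimate for the linear operator $d+d^*$.
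\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{$\Omega$-Yang-Mills equations}
Fix an oriented Riemannian manifold $(M,g)$ without boundary, of dimension $n\geq4$, together with a smooth $(n-4)$-form $\Omega$. Let $E\to M$ be a real or complex vector bundle with a metric. All connections below are smooth and preserve the metric. Following Chen and Wentworth \cite{CW}, a connection $A$ is called \emph{$\Omega$-Yang-Mills} ($\Omega$-YM) if
\begin{equation}\label{eqn:oym}
d_A^*\bigl(F_A+*(F_A\wedge\Omega)\bigr)=0 .
\end{equation}
Solutions include the instantons defined by $*F_A+F_A\wedge\Omega=0$, and in particular Hermitian-Yang-Mills connections with vanishing Einstein constant over Hermitian manifolds. By the Bianchi identity, the curvature of any solution satisfies
\begin{equation}\label{eqn:system}
d_AF_A=0,\qquad d_A^*F_A=\pm *(F_A\wedge d\Omega).
\end{equation}
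Thus \eqref{eqn:oym} is the Yang-Mills equation when $d\Omega=0$, and in general the two differ by a term of order zero in $F_A$.

\subsection{Main results}
We say that connections $A_i$ on bundles $E_i$ \emph{converge up to gauge} on an open set $N\subset M$ to a connection $A_\infty$ on $E_\infty\to N$ if the following holds. For each compact $K\subset N$ and all large $i$ there are isometries $\Phi_K^i:E_\infty\to E_i$ over a neighborhood of $K$, and $(\Phi_K^i)^*A_i\to A_\infty$ in $C^\infty(K)$. Our purpose is to give a simple proof of the main compactness theorem of \cite{CW}, which is Theorem 1.2 there.

\begin{thm}\label{thm:main}
There is a constant $\epsilon_n>0$, depending only on $n$, for which the following holds whenever $0<\epsilon_0\leq\epsilon_n$. Let $A_i$ be $\Omega$-YM connections on $E$ whose energy measures $\mu_i=|F_{A_i}|^2dV$ satisfy $\mu_i(M)\leq\Lambda<\infty$. Set
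$$
\Theta(x)=\lim_{r\to0^+}\liminf_{i\to\infty}r^{4-n}\mu_i(B_r(x)),\qquad
\Sigma=\{x\in M:\Theta(x)\geq\epsilon_0^2\}.
$$
\begin{enumerate}
\item The set $\Sigma$ is closed, and $\Hm^{n-4}(\Sigma)\leq C_n\Lambda/\epsilon_0^2$.
\end{enumerate}
Now replace $\{A_i\}$ by any subsequence along which $\mu_i$ converges weakly. This can only enlarge $\Sigma$, and further subsequences leave $\Sigma$ unchanged.
\begin{enumerate}
\setcounter{enumi}{1}
\item A subsequence converges up to gauge on $M\setminus\Sigma$ to a smooth $\Omega$-YM connection $A_\infty$ on a metric bundle $E_\infty\to M\setminus\Sigma$. In particular, $E_\infty$ is isometric to $E$ over every compact subset of $M\setminus\Sigma$.
\item For every $x\in\Sigma$ there are a subsequence, vectors $\xi_i\to0$ in $T_xM$, and scales $\lambda_i\to0^+$ such that the pull-backs of $A_i$ by
$$
\tau_i(y)=\exp_x(\xi_i+\lambda_iy)
$$
converge up to gauge on $T_xM\cong\R^n$ to a smooth, nonflat $\Omega_x$-YM connection for the flat metric $g_x$.
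\end{enumerate}
\end{thm}

\begin{rmk}
The bounded geometry assumption of \cite{CW} is not needed. Our statement also makes explicit two conventions that are necessary for the theorem to hold. To see this, take $n=4$, $\Omega=1$, and the standard instantons \cite{BPST} with centers $b_i$ and scales $s_i\to0$, for which $|F_{A_i}|(y)=c\,s_i^2(s_i^2+|y-b_i|^2)^{-2}$.
\begin{itemize}
\item The set $\Sigma$ in (2) must be that of a subsequence. If $b_i$ alternates between two points, then $\Sigma$ is empty for the full sequence, although every subsequence has unbounded curvature near one of the points.
\item The centers of the rescalings in (3) tend to $x$, but cannot always equal $x$. If $b_i\to0$ and $|b_i|/s_i\to\infty$, then $0\in\Sigma$. Dilations fixing $0$ preserve $|b_i|/s_i$, so they yield no smooth nonflat limit on $\R^4$.
\end{itemize}
\end{rmk}

The set $\Sigma$ in (2) depends only on the limit $\mu$ of the $\mu_i$, and we denote it by $\Sigma(\mu)$. Let $\overline{\mathcal A}_{\Omega,\Lambda}$ be the set of all limiting pairs $(A_\infty,\mu)$ produced by Theorem \ref{thm:main}. In Section \ref{sec:moduli} we also recover \cite[Thm.\ 1.5]{CW}.

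\begin{cor}\label{cor:moduli}
Every sequence $(A^k,\mu^k)$ in $\overline{\mathcal A}_{\Omega,\Lambda}$ has a subsequence for which $\mu^k\rightharpoonup\mu$ and $A^k\to A$ up to gauge on $M\setminus\Sigma(\mu)$, where $(A,\mu)\in\overline{\mathcal A}_{\Omega,\Lambda}$.
\end{cor}

For closed $\Omega$, the compactness theorem is due to Uhlenbeck \cite{U:Lp,U:preprint} and Nakajima \cite{Nakajima}; see \cite{Tian} for the analysis of bubbles. Besides Price's monotonicity formula \cite{Price}, the proofs known to us have two analytic stages.

The first stage is an $\epsilon$-regularity theorem, which turns small energy into a curvature bound. It is proved either from a Bochner formula and Moser iteration, or from Coulomb gauges, Meyers type estimates and a continuity argument. Both methods appear in \cite[\S2.2]{CW}. The second stage turns a curvature bound into smooth convergence. Here one uses Uhlenbeck's Coulomb gauge theorem (see \cite{DK,Wehrheim}, and \cite{Delgado} for a recent instance), or further Bochner type estimates for the covariant derivatives of the curvature (cf.\ \cite{Waldron}). Donaldson \cite{Donaldson} points out that for Yang-Mills solutions the sharp gauge theorem can usually be avoided by the approach of \cite{U:removable}, which uses exponential gauges and the second order equation for the curvature.

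We replace both stages by one short induction, Lemma \ref{lem:bootstrap}. The equation for the connection is not elliptic in radial gauge, but we never use that equation. We apply the elliptic estimate to \eqref{eqn:system}, which gains a derivative for the curvature, and then recover the connection by integrating along rays, which loses none. No smallness is required, so the same lemma applies to the blow-up at a point of $\Sigma$ and produces the bubble. The energy threshold is then a lower bound for the energy of that bubble.

We have not found this bootstrap in the literature, but its ingredients and the surrounding arguments are classical. The radial gauge formula \eqref{eqn:radial} is used in \cite{U:removable} and \cite[\S5]{FL}, and Eardley and Moncrief \cite{EM} insert it into the wave equation for the curvature. Lemma \ref{lem:mono} is Price's formula, extended to \eqref{eqn:oym} in \cite{CW}, with the usual stress-energy proof. The construction of $E_\infty$ from transition functions follows \cite{U:Lp,Sedlacek}. The choice of points in Proposition \ref{prop:bubble} is that of \cite{Schoen,Nakajima}, and obtaining a threshold from a blow-up limit is familiar from \cite{Anderson,White}. The covering argument is Nakajima's.

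The proof of Theorem \ref{thm:main} occupies Section \ref{sec:compactness} and uses no result of \cite{CW}. We do not treat the other results of that paper, such as rectifiability and removal of singularities.

\section{Sequential compactness}\label{sec:compactness}

Matrices carry the Hilbert-Schmidt inner product, and repeated indices are summed. In an orthonormal frame, $|F|^2=\frac12\langle F_{jl},F_{jl}\rangle$. Geodesic balls are written $B_r(x)$, and $\BB_R=\{y\in\R^n:|y|<R\}$.

\subsection{Monotonicity}

\begin{lem}\label{lem:mono}
For each compact $K\subset M$ there are $\kappa,r_0>0$ such that, for every $\Omega$-YM connection $A$ and every $x\in K$, the function
$$
r\longmapsto e^{\kappa r}r^{4-n}\int_{B_r(x)}|F_A|^2dV
$$
is nondecreasing on $(0,r_0]$.
\end{lem}

\begin{proof}
Write $F=F_A$ and consider the symmetric tensor
$$
T_{jk}=|F|^2\delta_{jk}-2\langle F_{jl},F_{kl}\rangle .
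$$
Its trace is $(n-4)|F|^2$, and $T(v,v)\leq|F|^2$ for unit vectors $v$. The Bianchi identity gives $\nabla_k|F|^2=2\langle F_{jl},\nabla_jF_{kl}\rangle$, so $\nabla_jT_{jk}=-2\langle\nabla_jF_{jl},F_{kl}\rangle$. Hence $|\Div T|\leq C|d\Omega||F|^2$ by \eqref{eqn:system}.

Take $r_0\leq1$ below the injectivity radius at all points of $K$. Let $\rho=d(x,\cdot)$ and $X=\rho\nabla\rho$, so that $|X|=\rho$ and $\nabla X=g+O(\rho^2)$ on $B_{r_0}(x)$, uniformly in $x\in K$. With $W(r)=\int_{B_r(x)}|F|^2$, the divergence theorem gives
$$
rW'(r)\geq\int_{\partial B_r(x)}T(X,\nabla\rho)
=\int_{B_r(x)}\bigl(\langle T,\nabla X\rangle+(\Div T)(X)\bigr)
\geq(n-4-\kappa r)W(r),
$$
where $\kappa$ depends only on $K$, $g$ and $\Omega$. This says that $(e^{\kappa r}r^{4-n}W)'\geq0$.
\end{proof}

\subsection{Connections with bounded curvature}
Put $p=2n$. The Sobolev space $L^p_1$ of a ball embeds in $C^{1/2}$, and $L^p_k$ is an algebra for $k\geq1$. For a smooth metric $g$ on $\overline\BB_R$, the operator $d+d^*$ on ordinary differential forms is elliptic. It therefore satisfies the linear interior estimate (see \cite{ADN} or \cite[\S10.3]{Nicolaescu})
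\begin{equation}\label{eqn:elliptic}
\|u\|_{L^p_{k+1}(\BB_{R'})}\leq C\bigl(\|(d+d^*)u\|_{L^p_k(\BB_R)}+\|u\|_{L^p_k(\BB_R)}\bigr)
\end{equation}
for smooth $u$, $k\geq0$ and $R'<R$. The constant depends only on $n,k,R,R'$, a positive lower bound for $g$, and the $C^{k+1}$ norm of $g$.

Given a connection over $\BB_R$, transport an orthonormal frame at $0$ parallel along the straight rays. The resulting smooth frame is a \emph{radial gauge}, and in it the connection form $a$ satisfies $y^la_l=0$. Differentiating this identity gives $y^lF_{lj}=a_j+y^l\partial_la_j$. Thus $\frac{d}{dt}\bigl(t\,a_j(ty)\bigr)=t\,y^lF_{lj}(ty)$, and
\begin{equation}\label{eqn:radial}
a_j(y)=\int_0^1t\,y^lF_{lj}(ty)\,dt .
\end{equation}
For $0<t\leq1$ we have $\|f(t\,\cdot)\|_{L^p(\BB_\rho)}\leq t^{-1/2}\|f\|_{L^p(\BB_\rho)}$. Differentiating \eqref{eqn:radial} under the integral sign, we obtain for $\rho<R$ and $k\geq0$
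\begin{equation}\label{eqn:noloss}
\|a\|_{L^\infty(\BB_\rho)}\leq C\|F\|_{L^\infty(\BB_\rho)},\qquad
\|a\|_{L^p_k(\BB_\rho)}\leq C\|F\|_{L^p_k(\BB_\rho)},
\end{equation}
with $C=C(n,k,\rho)$. If the connection is $\Omega$-YM, then \eqref{eqn:system} takes the form
\begin{equation}\label{eqn:dirac}
(d+d^*)F=\{a,F\}+\{d\Omega,F\},
\end{equation}
where the brackets are pointwise bilinear expressions whose coefficients are smooth functions of $g$. No derivative of $a$ occurs on the right hand side.

\begin{lem}\label{lem:bootstrap}
Let $g_i$ and $\Omega_i$ converge in $C^\infty_{loc}(\BB_R)$ to a metric $g$ and a form $\Omega$. Let $A_i$ be $\Omega_i$-YM connections for $g_i$, of fixed rank, with $|F_{A_i}|$ uniformly bounded. Then the connection forms $a_i$ in radial gauge are bounded in $C^k(\BB_\rho)$ for all $k$ and all $\rho<R$. Hence a subsequence converges in $C^\infty_{loc}(\BB_R)$ to an $\Omega$-YM connection for $g$.
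\end{lem}

\begin{proof}
We show by induction on $k$ that the curvature forms $F_i$ are bounded in $L^p_k(\BB_\rho)$ for every $\rho<R$. For $k=0$ this follows from the hypothesis. If it holds for $k$, then by \eqref{eqn:noloss} the $a_i$ are bounded in $L^\infty(\BB_\rho)$ and in $L^p_k(\BB_\rho)$. The right hand side of \eqref{eqn:dirac} is then bounded in $L^p_k(\BB_\rho)$: use the $L^\infty$ bounds if $k=0$, and the algebra property if $k\geq1$. Applying \eqref{eqn:elliptic} to the matrix entries of $F_i$ gives the claim for $k+1$.

The lemma now follows from \eqref{eqn:noloss}, Sobolev embedding, and the Arzel\`a-Ascoli theorem.
\end{proof}

The first step of this induction defines the constant in Theorem \ref{thm:main}.

\begin{lem}\label{lem:threshold}
There is $\epsilon_n>0$, depending only on $n$, such that every Yang-Mills connection on flat $\R^n$ with $|F|\leq4$ and $|F(0)|=1$ satisfies $\int_{\BB_1}|F|^2\geq\epsilon_n^2$.
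\end{lem}

\begin{proof}
Work in radial gauge. Choose a matrix $\zeta$ of unit norm such that the real $2$-form $u=\langle F,\zeta\rangle$ has $|u(0)|\geq1/n$. By \eqref{eqn:noloss} and \eqref{eqn:dirac}, $|u|+|(d+d^*)u|\leq C_n$ on $\BB_2$. So \eqref{eqn:elliptic} with $k=0$ bounds $u$ in $C^{1/2}(\BB_1)$ in terms of $n$ alone. Hence $|F|\geq|u|\geq1/(2n)$ on a ball about $0$ whose radius depends only on $n$.
\end{proof}

Next we glue the local limits.

\begin{prop}\label{prop:bounded}
Let $N\subset M$ be open, and let $A_i$ be $\Omega$-YM connections on bundles $E_i$ of fixed rank. Suppose that for each compact $K\subset N$, the connection $A_i$ is defined near $K$ for large $i$, and $\limsup_i\sup_K|F_{A_i}|<\infty$. Then a subsequence converges up to gauge on $N$ to an $\Omega$-YM connection.
\end{prop}

\begin{proof}
Take a countable, locally finite cover of $N$ by coordinate balls $U_\alpha\Subset N$, and a subordinate partition of unity $\chi_\alpha$. For large $i$, let $u^i_\alpha$ be a radial gauge for $A_i$ on $U_\alpha$, viewed as an isometry from the trivial bundle to $E_i|_{U_\alpha}$. Let $a^i_\alpha$ be its connection form. The transition functions $h^i_{\alpha\beta}=(u^i_\alpha)^{-1}u^i_\beta$ are orthogonal or unitary, hence bounded, and
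$$
dh^i_{\alpha\beta}=h^i_{\alpha\beta}\,a^i_\beta-a^i_\alpha\,h^i_{\alpha\beta}.
$$
By Lemma \ref{lem:bootstrap} and induction, all their derivatives are locally bounded. Along a diagonal subsequence, $a^i_\alpha\to a_\alpha$ and $h^i_{\alpha\beta}\to h_{\alpha\beta}$ in $C^\infty_{loc}$ for all $\alpha,\beta$. The cocycle condition and the displayed identity pass to the limit. So the limits define a metric bundle $E_\infty\to N$ with frames $u_\alpha$, and an $\Omega$-YM connection $A_\infty$ with connection forms $a_\alpha$.

Over a relatively compact neighborhood of a compact set $K\subset N$, and for large $i$, define
$$
\Psi_i=\sum_\alpha\chi_\alpha\,u^i_\alpha u_\alpha^{-1}:E_\infty\longrightarrow E_i .
$$
In the frames $u_\beta$ and $u^i_\beta$, its matrix is $\sum_\alpha\chi_\alpha h^i_{\beta\alpha}h_{\alpha\beta}$, which tends smoothly to the identity. For large $i$, therefore, $\Phi^i_K=\Psi_i(\Psi_i^*\Psi_i)^{-1/2}$ is an isometry near $K$, and its matrix $\phi^i_\beta$ also tends smoothly to the identity. The connection form of $(\Phi^i_K)^*A_i$ is $(\phi^i_\beta)^{-1}(a^i_\beta\phi^i_\beta+d\phi^i_\beta)$, which tends smoothly to $a_\beta$.
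\end{proof}

\subsection{Bubbling}

\begin{prop}\label{prop:bubble}
Let $A_i$ be as in Theorem \ref{thm:main}, and suppose that $|F_{A_i}|(z_i)\to\infty$ for some points $z_i\to x$. Then there is a subsequence for which the conclusion of Theorem \ref{thm:main}(3) holds at $x$, and for which $\Theta(x)\geq\epsilon_n^2$.
\end{prop}

\begin{proof}
Use $\exp_x$ to identify a neighborhood of $x$ with a ball in $T_xM\cong\R^n$. Put $f_i=|F_{A_i}|$ and $\delta_i=f_i(z_i)^{-1/4}\to0$. Let $\xi_i$ maximize $(\delta_i-|z-z_i|)^2f_i(z)$ over the ball $|z-z_i|\leq\delta_i$, and set
$$
s_i=\delta_i-|\xi_i-z_i|,\qquad\lambda_i=f_i(\xi_i)^{-1/2}.
$$
Comparison with $z=z_i$ gives $(s_i/\lambda_i)^2\geq f_i(z_i)^{1/2}\to\infty$. Also $\xi_i\to0$ and $\lambda_i\to0$. If $|z-\xi_i|\leq s_i/2$, then $\delta_i-|z-z_i|\geq s_i/2$, so maximality gives $f_i(z)\leq4\lambda_i^{-2}$.

Let $\tau_i(y)=\xi_i+\lambda_iy$. The connection $\tau_i^*A_i$ is $\Omega_i$-YM for the metric $g_i$, where
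$$
g_i=\lambda_i^{-2}\tau_i^*g\longrightarrow g_x,\qquad
\Omega_i=\lambda_i^{4-n}\tau_i^*\Omega\longrightarrow\Omega_x
\qquad\text{in }C^\infty_{loc}(\R^n).
$$
Its curvature has $g_i$-norm $1$ at the origin, and at most $4$ for $|y|\leq s_i/(2\lambda_i)$. These radii tend to infinity, so Lemma \ref{lem:bootstrap} applies on every $\BB_R$. In radial gauge, a diagonal subsequence converges in $C^\infty_{loc}(\R^n)$ to an $\Omega_x$-YM connection $B_\infty$ with $|F_{B_\infty}|\leq4$ and $|F_{B_\infty}(0)|=1$. This proves the first assertion.

Since $\Omega_x$ is constant, $B_\infty$ is Yang-Mills. Rescaling and Lemma \ref{lem:threshold} give
$$
\lim_i\lambda_i^{4-n}\mu_i(B_{\lambda_i}(\xi_i))=\int_{\BB_1}|F_{B_\infty}|^2\geq\epsilon_n^2 .
$$
Take $\kappa,r_0$ from Lemma \ref{lem:mono} for a compact neighborhood of $x$, and let $0<s<r\leq r_0$. For large $i$,
$$
\mu_i(B_r(x))\geq\mu_i(B_s(\xi_i))\geq e^{-\kappa s}s^{n-4}\,\lambda_i^{4-n}\mu_i(B_{\lambda_i}(\xi_i)).
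$$
Letting $i\to\infty$, then $s\uparrow r$, and finally $r\downarrow0$, we obtain $\Theta(x)\geq\epsilon_n^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Write $m(x,r)=\liminf_i\mu_i(B_r(x))$. Fix a compact set $K$, with constants $\kappa,r_0$ as in Lemma \ref{lem:mono}. For $x\in K$, the function $e^{\kappa r}r^{4-n}m(x,r)$ is nondecreasing on $(0,r_0]$. So the limit $\Theta(x)$ exists, and
\begin{equation}\label{eqn:lower}
x\in\Sigma\quad\Longleftrightarrow\quad m(x,r)\geq\epsilon_0^2e^{-\kappa r}r^{n-4}\ \text{ for all }0<r\leq r_0 .
\end{equation}
If $x_k\in\Sigma\cap K$ tend to $x$ and $s<r$, then $m(x,r)\geq m(x_k,s)$ for large $k$. Letting $s\uparrow r$ in \eqref{eqn:lower} shows that $x\in\Sigma$. Thus $\Sigma$ is closed.

By \eqref{eqn:lower}, a family of disjoint balls of radius $r\leq r_0$ centered on $\Sigma\cap K$ has at most $\Lambda\epsilon_0^{-2}e^{\kappa r}r^{4-n}$ members. For a maximal such family, the concentric balls of radius $2r$ cover $\Sigma\cap K$. Letting $r\to0$ gives $\Hm^{n-4}(\Sigma\cap K)\leq C_n\Lambda/\epsilon_0^2$. This bound is independent of $K$, and (1) follows.

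Now suppose that $\mu_i\rightharpoonup\mu$. For small $s<r$ we have $m(x,s)\leq\mu(B_r(x))\leq m(x,r)$, so
$$
\Theta(x)=\lim_{r\to0^+}r^{4-n}\mu(B_r(x)).
$$
Thus $\Theta$ and $\Sigma$ depend only on $\mu$, and are the same for every subsequence. We claim that
\begin{equation}\label{eqn:criterion}
x\notin\Sigma\quad\Longleftrightarrow\quad\sup_i\sup_U|F_{A_i}|<\infty\ \text{ for some neighborhood $U$ of $x$}.
\end{equation}
If such a bound holds, then $m(x,r)=O(r^n)$ and $\Theta(x)=0$. Suppose there is no such bound. Since each $A_i$ is smooth, along a subsequence there are points $z_i\to x$ with $|F_{A_i}|(z_i)\to\infty$. Proposition \ref{prop:bubble} then gives $\Theta(x)\geq\epsilon_n^2\geq\epsilon_0^2$, together with a bubble at $x$. This proves both \eqref{eqn:criterion} and (3).

Finally, by \eqref{eqn:criterion}, Proposition \ref{prop:bounded} applies with $N=M\setminus\Sigma$. This proves (2). \qed

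\section{Weak compactness of the space of limits}\label{sec:moduli}

\begin{proof}[Proof of Corollary \ref{cor:moduli}]
For each $k$, let $\{A^k_i\}_i$ be a sequence of $\Omega$-YM connections on $E$, with energy measures $\mu^k_i$ of mass at most $\Lambda$, whose limit is $(A^k,\mu^k)$. The Radon measures of mass at most $\Lambda$ form a compact metrizable space in the weak topology. So we may assume that $\mu^k\rightharpoonup\mu$ and, after discarding initial terms, that every $\mu^k_i$ lies within $1/k$ of $\mu^k$. Then $\mu^k_{i(k)}\rightharpoonup\mu$ for every choice of indices $i(k)$.

Let $N=M\setminus\Sigma(\mu)$, and let $K\subset N$ be compact. By \eqref{eqn:criterion}, the curvatures of $A^k_{i(k)}$ are bounded on $K$ for every choice of $i(k)$. It follows that
$$
\limsup_k\,\sup_i\,\sup_K|F_{A^k_i}|<\infty .
$$
Apply this to a compact neighborhood of $K$, and use \eqref{eqn:criterion} again. For large $k$, the set $\Sigma(\mu^k)$ misses $K$, and $|F_{A^k}|$ is bounded on $K$ independently of $k$. By Proposition \ref{prop:bounded}, a subsequence of the $A^k$ converges up to gauge on $N$ to some $A$.

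It remains to check that $(A,\mu)\in\overline{\mathcal A}_{\Omega,\Lambda}$. Choose compact sets $K_k\subset N$ with $K_k\subset\operatorname{int}K_{k+1}$ and union $N$. After passing to a subsequence and relabeling, some pull-back of $A^k$ by an isometry is within $1/k$ of $A$ in $C^k(K_k)$. Since $A^k_i\to A^k$ up to gauge near $K_k$, the same holds for some $A^k_{i(k)}$, with $2/k$ in place of $1/k$. The sequence $A^k_{i(k)}$ has limit $(A,\mu)$.
\end{proof}

\end{document}
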